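# Universal Collective Chaos in a Large Quantum Artificial Economy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves' quantum artificial economy is studied in the limit of many companies, where it reduces to Kaneko's globally coupled quadratic maps. A dichotomy is proved for almost every nonlinearity and all sufficiently weak couplings. If the company map is regular, every initial density gives an asymptotically periodic mean output. If it is chaotic, a compact invariant set of densities reproduces every sequence in a fixed interval as its mean field, exactly, outside an arbitrarily small fraction of the rounds. The collective motion then has infinite entropy and infinite dimension, and its amplitude does not vanish with the coupling. Such a set also exists at the low-coupling parameters of the original simulations.

## 1. Introduction

In the artificial economy of Gonçalves [1], each company occupies a coherent state whose amplitude is driven by a coupled quadratic map. An invariant ensemble is obtained there for uncoupled companies. For the coupled economy, chaos in the quantum average of the output is inferred from simulations of 256 companies, with an estimated correlation dimension near 15. The question addressed here is whether such chaos survives aggregation over a large, continuously distributed population, and how complex it can be.

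This is an old question for globally coupled quadratic maps. Persistent motion of the mean field was observed in [2, 3], and its typical size was estimated heuristically to be of the order of the coupling [4]. Simulations with noise indicate a dimension that diverges as the noise is removed [5].

The rigorous theory, reviewed in [6], mostly concerns maps without critical points. Weakly coupled smooth expanding maps have a stable stationary density [7] and negative macroscopic Lyapunov exponents [8]. Multiple stationary states occur in [9, 10, 11], and complicated macroscopic dynamics in the purpose-built systems of [12]. We know of no published proof that the quadratic system has positive entropy on a compact set of densities. The present work proves that the entropy is infinite, and that the mean field can be prescribed at will at nearly all times.

The construction uses a known idea: a fold can keep a set of positive measure together while it follows a chosen itinerary. This idea appears in the work of Hofbauer and Keller [13] and in constructions of wandering domains [14, 15]. Non-autonomous quadratic iteration has universality properties of another kind [16]. In those works the map is adjusted to the desired behaviour. Here the economy is fixed, and the population must generate every adjustment through its own mean field.

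In **section 2**, we derive the limit of many companies. In **section 3**, we state and prove the dichotomy, and then treat the parameters of [1]. In **section 4**, we discuss the scope of the results.

## 2. Quantum Economics of a Large Population

Consider $N=2^k$ companies on the hypercube $\{0,1\}^k$, with fitnesses $x_t(i)\in[-1,1]$. The game equilibrium of [1] places company $i$ in the coherent state $|\alpha(x_t(i))\rangle$, where

$$\alpha(x)^2=\bar Q-\theta+\nu x,\qquad \theta\ge1,\quad \nu>0 .$$

A negative right-hand side is replaced by zero. This truncation never occurs if $\bar Q-\theta\ge\nu$. The company sells $\theta$ units plus a Poisson number with mean $\alpha^2$, and $M_t(i)$ is its resulting market share. With $\varepsilon=\varepsilon_1+\varepsilon_2$, the dynamics is

$$x_{t+1}(i)=(1-\varepsilon)F_t(i)+\frac{\varepsilon_1}{k}\sum_{j\sim i}F_t(j)+\frac{\varepsilon_2}{N}\sum_jF_t(j),\tag{1}$$

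$$F_t(i)=f(x_t(i))+\delta M_t(i),\qquad f(x)=(1-\delta)(1-bx^2).$$

We read the two symbols for the local map in [1] as denoting the same map. We assume $0<b\le2$, $0\le\delta<1$, $\varepsilon_1,\varepsilon_2\ge0$ and $0<\varepsilon<1$.

Let the $x_0(i)$ be independent with a common density. Following the usual coupling argument [17], compare them with the independent processes

$$X_{t+1}(i)=(1-\varepsilon)f(X_t(i))+\varepsilon\,\mathbb Ef(X_t(i)),\qquad X_0(i)=x_0(i).$$

Put $d_t=N^{-1}\sum_i\mathbb E|x_t(i)-X_t(i)|$. The coupling in (1) is doubly stochastic, the market shares sum to one, $|f|\le1$ and $|f'|\le4$. Hence

$$d_{t+1}\le4d_t+\frac{\delta}{N}+\frac{\varepsilon_1}{\sqrt k}+\frac{\varepsilon_2}{\sqrt N},\qquad\text{so}\qquad d_t\le \frac{4^t}{\sqrt k} .\tag{2}$$

Now set

$$\kappa=b(1-\delta)^2,\qquad a=\kappa(1-\varepsilon)^2,\qquad R=b(1-\delta)(1-\varepsilon),\qquad g_c(y)=c-y^2 .$$

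Let $\rho_t$ be the density of $y=RX_t$, and write $m(\rho)=\int y\rho(y)\,dy$ for the mean field. Substitution gives

$$\rho_{t+1}=(g_{c_t})_*\rho_t,\qquad c_t=a+\varepsilon\,m(\rho_{t+1}).\tag{3}$$

These equations determine $c_t=(a-\varepsilon\int y^2\rho_t)/(1-\varepsilon)$. They therefore define the self-consistent Perron–Frobenius operator $\mathcal L:\rho_t\mapsto\rho_{t+1}$ on probability densities on $[-R,R]$.

The push-forward by $g_c$ is a fixed $L^1$ contraction followed by a translation. It is thus jointly continuous in $(c,\rho)$, and $\mathcal L$ is continuous in $L^1$. Since $a\le(1-\varepsilon)R$ and $R^2=ab\le2a$, we also have

$$g_c([-R,R])\subset[-R,R]\qquad\text{whenever }|c-a|\le\varepsilon R.\tag{4}$$

Let $\hat Q_h$ be the mean output operator of [1], and suppose that no truncation occurs on the support of $\rho_t$. By (2) and the law of large numbers, as $k\to\infty$,

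$$\langle\hat Q_h\rangle_{\Psi_t}=\theta+\frac1N\sum_i\alpha(x_t(i))^2\longrightarrow\bar Q+\frac{\nu}{R}\,m(\rho_t)\tag{5}$$

in probability, at each round. The quantum average is thus an affine function of the mean field, whose dynamics we now address.

## 3. Collective Chaos in the Quantum Averages

Call $c\in(0,2]$ *regular* if $g_c$ has a hyperbolic attracting cycle. Call it *chaotic of period $\ell$* if there are closed intervals $A_i$, $i\in\mathbb Z/\ell$, with disjoint interiors, such that $0\in\operatorname{int}A_0$, $g_c(A_i)=A_{i+1}$, and every subinterval of $A_0$ is mapped onto $A_0$ by an iterate of $g_c^\ell$.

For chaotic $c$, put $A^\circ=\bigcup_i\operatorname{int}A_i$. Let $\mathcal M(c)$ be the open interval between the infimum and the supremum of the means of the periodic orbits in $A^\circ$.

**Definition.** A nondegenerate compact interval $J$ is *universal* if, for every $\eta>0$, there are a periodic set $S\subset\mathbb Z$ of density less than $\eta$ and an $L^1$-compact set $\mathcal K=\mathcal L\mathcal K$ of probability densities with the following property. For every $u\in J^{\mathbb Z}$, some orbit $(\rho_t)_{t\in\mathbb Z}$ in $\mathcal K$ satisfies

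$$m(\rho_t)=u_t\quad(t\notin S),\qquad m(\rho_t)\in J\quad(t\in S).$$

**Theorem.**

**(a)** *If $\kappa$ is regular and $\varepsilon$ is sufficiently small, the orbit of every density approaches, weakly, a periodic sequence of finitely supported measures. In particular, the mean field is asymptotically periodic, and there is no nonempty compact invariant set of densities.*

**(b)** *For Lebesgue almost every chaotic $\kappa$, and for $\kappa=2$, there is an interval $J$, depending only on $\kappa$, that is universal for all sufficiently small $\varepsilon>0$.*

**(c)** *Let $\varepsilon\in(0,1)$ be arbitrary. If some chaotic $c_0$ satisfies $(c_0-a)/\varepsilon\in\mathcal M(c_0)$, then an interval around $(c_0-a)/\varepsilon$ is universal. Such a $c_0$ exists for $b=2$, $\delta=0.1$, $\varepsilon_1=0.01$, $\varepsilon_2=0.04$.*

Universality has two direct consequences. First, let $u$ take $v$ distinct values. Since $m$ is Lipschitz, this gives $h_{\rm top}(\mathcal L|_{\mathcal K})\ge(1-\eta)\log v$. As $v$ is arbitrary, **the topological entropy is infinite**.

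Second, the delay vector $(m(\mathcal L^t\rho))_{0\le t<n}$ is a polynomial in finitely many moments of $\rho$, and so is Lipschitz in $\rho$. Its range over $\mathcal K$ projects onto a cube of dimension at least $(1-\eta)n$. Hence **$\mathcal K$ has infinite Hausdorff dimension**.

### Facts about quadratic maps

We use the following standard results; see [19] unless otherwise indicated.

**(F1)** Almost every $c\in(0,2]$ is regular or has an absolutely continuous invariant probability [18]. A map of the second kind is finitely renormalizable with all cycles repelling. Every map with these two properties is chaotic, since its last renormalization is conjugate to a tent map of slope in $(\sqrt2,2]$.

**(F2)** For chaotic $c$, all cycles repel. The endpoints of $A_i$ are $g_c^i(0)$ and $g_c^{i+\ell}(0)$, for $1\le i\le\ell$. There is a cycle $P=(p_t)$ of period $\ell$ with $p_t\in\operatorname{int}A_t$. For regular $c$, the attracting basin contains $0$ and is dense in the interval of bounded orbits, and all other cycles repel.

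**(F3)** (Mañé.) A compact forward invariant set $\Lambda$ that contains neither $0$ nor a non-repelling cycle is uniformly expanding.

**(F4)** Compositions of real quadratic maps have only real critical values. An analytic inverse branch on an open interval $I$ therefore extends univalently to $\Omega_I=(\mathbb C\setminus\mathbb R)\cup I$, where Koebe's growth and distortion theorems apply.

Let $\Lambda$ be as in (F3) for $g=g_{c_0}$. A *$\tau$-chain* is a sequence $\omega_t\in\Lambda$ with $|g(\omega_t)-\omega_{t+1}|\le\tau$. We need shadowing in the following form.

**(S)** There are $C_0$ and $\lambda<1$ such that, for small $\tau$, each $\omega\in\Lambda$ is the centre of a closed interval $B(\omega)$ of length between $\tau$ and $C_0\tau$, with this property. For a $\tau$-chain and parameters $|c_t-c_0|\le\tau$, the branch $y\mapsto\operatorname{sgn}(\omega_t)\sqrt{c_t-y}$ maps $B(\omega_{t+1})$ into the interior of $B(\omega_t)$. Compositions of $n$ such branches have derivative at most $C_0\lambda^n$ in modulus.

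To see this, take a continuous weight $\varpi>0$ on $\Lambda$ with $\varpi(g\omega)\le\lambda'|g'(\omega)|\varpi(\omega)$, where $\lambda'<\lambda<1$. Give $B(\omega)$ the radius $C\tau\varpi(\omega)$. For large $C$, the contraction absorbs the error of at most $2\tau$ made at each step.

### The regular regime

We prove (a). All orbits lie in $X=[-b(1-\delta),b(1-\delta)]$, and $|c_t-\kappa|\le6\varepsilon$. Choose a union $V$ of small intervals around the attracting cycle that all nearby maps send cyclically into one another, contracting in an adapted metric.

Let $\Lambda$ be the complement of the basin in $X$, and fix $\tau$ in (S). There is a compact subset of the basin that contains, inside each $B(\omega)$, an interval of a fixed length. Any fixed compact subset of the basin enters $V$ in bounded time under all parameter sequences sufficiently close to $\kappa$.

For small $\varepsilon$, an orbit $y_t$ that never enters $V$ must therefore stay so close to $\Lambda$ that $y_t\in B(\omega_t)$ for some $\tau$-chain. The pull-backs of $B(\omega_t)$ shrink to $y_0$ with bounded distortion, and a fixed proportion of each eventually enters $V$. The set of such $y_0$ has no density point, so it is null.

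Almost every company thus acquires a phase $j$ along the cycle. Let $\pi_j$ be the mass with phase $j$. Orbits of equal phase approach each other, so $m(\rho_t)=\sum_j\pi_jz^j_t+o(1)$ for representative orbits $z^j$.

For small $\varepsilon$, the contraction principle gives periodic sequences $\bar c_t$ and $\bar z^j_t\in V$, of the corresponding phases, with

$$\bar z^j_{t+1}=g_{\bar c_t}(\bar z^j_t),\qquad \bar c_t=a+\varepsilon\sum_j\pi_j\bar z^j_{t+1}.$$

Put $e=\limsup|c_t-\bar c_t|$. Contraction in $V$ gives $\limsup|z^j_t-\bar z^j_t|\le Ce$, and then $e\le C\varepsilon e$. Hence $e=0$ when $C\varepsilon<1$, which proves the convergence. An orbit in an $L^1$-compact set has only absolutely continuous weak limit points, so no such invariant set exists. ∎

### Averages of chaotic orbits

Fix a chaotic $c_0$ and write $g=g_{c_0}$. We first show that averages of chains approximate arbitrary signals of small amplitude.

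**Lemma 1.** *Let $U\subset A_i$ be an open interval and let $z\in\operatorname{int}A_j$. There are $x\in U$ and $n\equiv j-i\pmod\ell$ such that $g^n(x)=z$ and $x,g(x),\dots,g^{n-1}(x)\in A^\circ\setminus\{0\}$.*

*Proof.* Choose $n$ with $g^n(U)=A_j$. Then $g^n-z$ changes sign at some $x\in U$. If the orbit of $x$ first met $0$ at a time $t<n$, then $g^n$ would be an even function of the local coordinate $g^t$, and no change of sign could occur. Each $g^t$ with $t\le n$ is therefore open at $x$, which keeps the orbit in $A^\circ$. ∎

Taking $U$ near a periodic point, we obtain, for any two cycles in $A^\circ$, a full orbit in $A^\circ\setminus\{0\}$ that tends backwards to the first and lands on the second. A *loop* is a full orbit $h_t\in\operatorname{int}A_t\setminus\{0\}$ with $h_t=p_t$ for large $t$ and $h_t-p_t\to0$ as $t\to-\infty$. This convergence is exponential. By Lemma 1, loops other than $(p_t)$ exist.

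**Lemma 2.** *For each $\zeta$ on the unit circle, some loop satisfies $\sum_t\zeta^t(h_t-p_t)\ne0$.*

*Proof.* Take a nontrivial loop, shifted by a multiple of $\ell$ so that $h_t=p_t$ for $t\ge0$. Let $\varphi_n$ and $\psi_n$ be the inverse branches of $g^n$ that send $p_0$ to $p_{-n}$ and to $h_{-n}$. They are all defined on a small interval $I$ centred at $p_0$, with values in $A^\circ\setminus\{0\}$ and exponentially decreasing derivatives.

The map $\xi\mapsto p_0+|I|\xi/(1+\xi^2)$ sends the unit disc conformally onto $\Omega_I$. By (F4) and Koebe's growth theorem, for some $\lambda<1$,

$$|\varphi_n(z)-p_{-n}|+|\psi_n(z)-h_{-n}|\le C(z)\lambda^n .$$

Here $C(z)$ is locally bounded on $\Omega_I$, and $C(p_0+iy)=O(y^2)$ as $y\to\infty$. Consequently

$$G(z)=\sum_{n\ge1}\zeta^{-n}\bigl(\psi_n(z)-\varphi_n(z)\bigr)$$

is holomorphic on $\Omega_I$.

Let $j$ be the first index with $h_{-j}\ne p_{-j}$. Then $\psi_n=\varphi_n$ for $n<j$, and $\psi_j=-\varphi_j$. At $z=p_0+iy$, the $j$-th term has modulus asymptotic to $2y^{2^{-j}}$. Every later term is $O(y^{2^{-j-1}})$, uniformly in $n$, because $\sqrt{2+s}\le\max(s,2)$. The terms with $n>C\log y$ sum to $O(1)$. Thus $|G(p_0+iy)|\to\infty$, and $G$ is not identically zero.

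By Lemma 1, some $x\in I$ with $G(x)\neq0$ lands on $p_0$ without meeting $0$. Its two pasts $\varphi_n(x)$ and $\psi_n(x)$ give two loops whose sums differ by $G(x)$. One of the two sums is nonzero. ∎

It follows that $\mathcal M(c_0)$ is nonempty. Indeed, take the loop given by $\zeta=1$ and repeat its segment $-n\ell\le t<n\ell$ periodically. By (S), this chain is shadowed by a cycle in $A^\circ$. The shadowing error decreases geometrically backwards from each jump, so its sum over a period tends to zero as $n\to\infty$. For large $n$, the mean of this cycle therefore differs from that of $P$.

Fix $m_*\in\mathcal M(c_0)$, and cycles $P^-,P^+\subset A^\circ$ whose means lie on either side of $m_*$. By Lemma 2 and compactness of the circle, there are loops $h^1,\dots,h^{j_0}$ such that the Fourier transforms $\hat e^j$ of the sequences $e^j=h^j-p$ have no common zero. The smooth functions $\overline{\hat e^j}/\sum_i|\hat e^i|^2$ are the transforms of real summable sequences $\chi^j$, and

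$$\sum_j\chi^j*e^j=\mathbf 1_{\{0\}}.\tag{6}$$

Let $\Lambda$ consist of $P$, $P^\pm$, these loops, and four orbits that connect $P$ with $P^\pm$ in both directions. It is a compact invariant subset of $A^\circ\setminus\{0\}$, so (S) applies. For small $\tau$, each chain has a *class* $i\in\mathbb Z/\ell$, defined by $\omega_t\in A_{t+i}$ for all $t$.

The set $\Lambda$ is chain transitive. Hence there is $D_0=D_0(\tau)$ such that every point of $\Lambda$ can be joined to $P$, and reached from $P$, by a $\tau$-chain of $D_0$ steps.

**Lemma 3.** *There is $c_1>0$ such that the following holds for all small $\tau$, with $H=c_1/|\log\tau|$, and for all sufficiently large $q$. Every $u\in[m_*-H,m_*+H]^{\mathbb Z}$ is uniformly within $H/10$ of an average of $q$ $\tau$-chains, whose classes do not depend on $u$.*

*Proof.* Put $C_1=\max_j\|\chi^j\|_1$ and

$$\gamma^j=C_1H+\chi^j*(u-m_*).$$

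Then $0\le\gamma^j\le2C_1H$. By (6),

$$\sum_j\gamma^j*e^j=u-m_*+C_2H,\qquad C_2=C_1\sum_{j,t}e^j_t .$$

Fix a small $\pi_0>0$. Place a fraction $\pi_0$ of the chains on $P$ and the rest on $P^-$ and $P^+$, spread evenly over the phases of each cycle. For small $H$, the last two fractions can be chosen so that the average equals $m_*-C_2H+O(1/q)$ at all times.

Choose $n=O(|\log\tau|)$ so that $e^j_t=0$ for $t\ge n$ and $\sum_{t\le-n}|e^j_t|\le\tau$. A chain of class $-s$ on $P$ remains a $\tau$-chain if its values for $|t-s|\le n$ are replaced by $h^j_{t-s}$. For every $s$ and $j$, make this replacement in $\lfloor q\gamma^j_s\rfloor$ chains.

Enough chains are available. Let $n'$ be the least multiple of $\ell$ exceeding $2n+1$. Reserve $\lceil2C_1Hq\rceil$ chains of class $-s$ for each $j$ and each residue $s$ modulo $n'$. The replacements in any one chain then do not overlap. The total number reserved is less than $\pi_0q/2$ when $c_1$ is small and $q$ is large.

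The resulting average is $u+O(H\tau)+O(1/q)$, the two errors coming from truncation and rounding. ∎

### Self-consistent densities

Chains carry no density, and they do not satisfy (3). The next proposition overcomes both difficulties.

Fix $\tau$ so small that Lemma 3 holds and $C_0\tau\le H/20$. Then fix $q\ge50/H$ as in that lemma. For $|c'-c_0|\le\tau$, (S) gives a cycle $p'_t\in\operatorname{int}B(p_t)$ of $g_{c'}$.

By Lemma 1, the point $0$ has a backward $g$-orbit that does not return to $0$ and is asymptotic to $(p_t)$. By the implicit function theorem, we may take $\tau$ so small that the same holds for $g_{c'}$ and $(p'_t)$.

**Proposition 4.** *Let $J\subset[m_*-H/2,m_*+H/2]\cap(-R,R)$ be a compact interval, and suppose that $W=a+\varepsilon J$ lies in $[c_0-\tau,c_0+\tau]$. Suppose that there are $c',v\in\operatorname{int}W$ and $n\geq 0$ with*

$$g_{c'}^n(v)=p'_{n+1},\qquad(g_{c'}^n)'(v)\ne0.\tag{7}$$

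*Then $J$ is universal.*

*Proof.* **Step 1: the parameter sequence.** By (7), (S) and the backward orbit of $0$, we can fix $w$ and $d>0$ for which $g_{c'}^w$ has analytic inverse branches

$$\mathrm{In}:[-d,d]\to B(p_{-w}),\qquad\mathrm{Out}:B(p_{w+1})\to W .$$

Take a large $L$, coprime to $\ell$, with $(2w+1)/L<\eta$. Call the times $s\in L\mathbb Z$ *slots*, and let $S=\{t:\operatorname{dist}(t-1,L\mathbb Z)\le w\}$.

Given the target $u\in J^{\mathbb Z}$, set

$$c_t=\begin{cases}a+\varepsilon u_{t+1},&\operatorname{dist}(t,L\mathbb Z)>w,\\ c',&0<\operatorname{dist}(t,L\mathbb Z)\le w.\end{cases}$$

Only the values $c_s\in W$ at the slots remain to be chosen. Below, $C$ denotes constants independent of $L$, of the target, and of the chains and periods used.

**Step 2: tubes.** A *tube* is specified by a progression of slots, whose difference $T$ is divisible by $\ell L$, and by a $\tau$-chain with $\omega_t=p_{t-s}$ for $|t-s|\le w+1$ at each of these slots $s$. Different tubes use disjoint progressions. Unused slots are called *free*.

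At a slot $s$ of a tube, define $\Phi_s:[-d,d]\to W$ by applying first In, then the branches of the chain from time $s+T-w$ back to time $s+w+1$, and finally Out. This is an inverse branch of $g_{c_{s+T-1}}\circ\cdots\circ g_{c_{s+1}}$. For slots $t$ with $s<t<s+T$,

$$5^{-T}\le|\Phi_s'|\le C\lambda^T,\qquad|\partial_{c_t}\Phi_s|\le C\lambda^{t-s},\qquad\bigl|\partial_{c_t}\log|\Phi_s'|\bigr|\le C.\tag{8}$$

Indeed, the intermediate points $y_j$ have modulus at most $5/2$ and are bounded away from zero. By (S), $\partial_{c_t}y_j=O(\lambda^{t-j})$ for $j\le t$, and this derivative vanishes for $j>t$. Finally, $\log|\Phi_s'|=-\sum_j\log|2y_j|$.

We impose the following equations on $c_s$ and on radii $r_s>0$:

$$c_s=\max_\pm\Phi_s(\pm r_{s+T}),\qquad r_s^2=|\Phi_s(r_{s+T})-\Phi_s(-r_{s+T})|.\tag{9}$$

With $I_s=[-r_s,r_s]$, they say that $g_{c_s}(I_s)=\Phi_s(I_{s+T})$. Thus $T$ rounds fold $I_s$ exactly onto $I_{s+T}$.

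At a free slot we impose $c_s=\mathrm{Out}(y)$. Here $y$ is the unique point at time $s+w+1$ whose orbit stays in $B(p_{t-s})$ at all times $t\ge s+w+1$. The middle bound of (8) holds for this value too.

For a finite family of tubes, regard these equations as a fixed point problem on the set

$$c_s\in W,\qquad 5^{-T}\le r_s\le2C\lambda^T,$$

where $L$ is so large that $2C\lambda^L<\min(d,1)$. By (8), this set is mapped into itself. Use the supremum metric in the coordinates $c_s$ and $\lambda^{T/2}\log r_s$.

The new $c_s$ has Lipschitz constant $O(\lambda^{L/2})$. The derivative of the new $\log r_s$ with respect to $\log r$, where $r=r_{s+T}$, is

$$\frac{r\,(|\Phi_s'(r)|+|\Phi_s'(-r)|)}{2\int_{-r}^{r}|\Phi_s'|}=\frac12+o(1)\qquad(L\to\infty),$$

by (F4), since $r/d\to0$. The dependence on the parameters contributes $O(T\lambda^{T/2})$ to the Lipschitz constant of the radius coordinate. For large $L$ we therefore have a contraction with constant $3/4$, and a unique solution.

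**Step 3: a density in each tube.** Rescale the intervals $I_s$ to $[-1,1]$. The map $I_s\to I_{s+T}$ becomes $\xi\mapsto\Psi_s^{-1}(1-2\xi^2)$, where $\Psi_s$ is an affine rescaling of $\Phi_s$ that preserves $\{-1,1\}$. It is univalent on the disc of radius $d/r_{s+T}$. By Koebe's theorem, $\Psi_s$ is uniformly close to $\pm\mathrm{id}$ on $|\xi|\le2$ when $L$ is large.

Put $\xi=\cos\vartheta$, with $\vartheta\in[0,\pi]$. The map $1-2\xi^2$ becomes $|\pi-2\vartheta|$. An increasing $\Psi_s$ becomes a map $\Theta$ with

$$\tan^2\frac\Theta2=\frac{(1-\Psi_s(\xi))(1+\xi)}{(1+\Psi_s(\xi))(1-\xi)}\,\tan^2\frac\vartheta2 .$$

The quotient is holomorphic and close to $1$, so $\Theta$ is $C^2$-close to the identity. The decreasing case differs by a reflection.

The return map therefore has two full inverse branches, with slopes close to $\pm1/2$ and small second derivatives. Since $\sup|\phi|\le\pi\operatorname{Lip}\phi+|\int\phi|/\pi$, its transfer operator satisfies, for large $L$,

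$$\operatorname{Lip}(\mathcal P_s\phi)\le\tfrac34\operatorname{Lip}\phi+\Bigl|\int\phi\Bigr| .$$

We now fix $L$. The probability densities

$$\phi_s=\lim_{n\to\infty}\mathcal P_{s-T}\cdots\mathcal P_{s-nT}(1/\pi)$$

exist, with uniform error $O((3/4)^n)$. They satisfy $\operatorname{Lip}\phi_s\le4$ and $\mathcal P_s\phi_s=\phi_{s+T}$. Return to the variable $y$ and push forward between slots. We obtain densities, one for each round, that are carried to one another by the maps $g_{c_t}$. They have three properties.

1. They lie in an $L^1$-compact set depending only on $T$. This holds because $\phi_s$, $r_s$ and the at most $T$ subsequent parameters range over compact sets.
2. Their means depend uniformly continuously on the solution $(c,r)$, with a modulus depending only on $T$. Indeed, the mean of the $n$-th approximant is a polynomial in one radius and at most $(n+1)T$ parameters, and the approximants converge uniformly.
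3. At distance more than $w$ from the tube's slots, the density at time $t$ is supported in $B(\omega_t)$.

**Step 4: adding tubes.** Suppose that we add tubes of period $T$ at free slots, and that their chains equal $p_{t-s}$ for $|t-s|\le D$ at their slots, where $D>w$. Extend the old solution by setting the new radii equal to $5^{-T}$.

The new contraction changes this point only at the newly used slots. There $c_s$ moves by at most $C\lambda^D$, since its old and new values are pull-backs of points of $B(p_D)$ along the same branch. The radius coordinate moves by at most $\lambda^{T/2}T\log5$. Hence the new solution lies within

$$4\bigl(C\lambda^D+2T\lambda^{T/2}\bigr)\tag{10}$$

of the old one.

**Step 5: self-consistency.** We add groups of $q$ tubes, one group at a time. Group $j$ has period $T_j$ and total mass $2^{-j}$, shared equally among its tubes.

After $n$ groups, let $c^{(n)}$ be the parameter sequence given by Step 2. The mean field that (3) requires is

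$$u^{(n)}_t=(c^{(n)}_{t-1}-a)/\varepsilon\in J.$$

Let $Y^{(n)}_j$ be the sequence of means of group $j$, and define the rescaled defect

$$\Delta_n=2^n\Bigl(u^{(n)}-m_*-\sum_{j\le n}2^{-j}\bigl(Y_j^{(n)}-m_*\bigr)\Bigr).$$

We maintain two conditions. The first is $\|\Delta_n\|_\infty\le H/2$. The second is that the free slots form a $T_n$-periodic set meeting every residue class modulo $\ell$. Both hold for $n=0$, with $T_0=\ell L$.

Given stage $n$, Lemma 3 provides $q$ chains whose average is within $H/10$ of $m_*+2\Delta_n$. Choose a large $D$. For each chain, of class $i$ say, choose a free slot $s\equiv-i\pmod\ell$, and repeat it with a large period $T_{n+1}$ divisible by $T_n$. We can arrange that all these slots are more than $2(D+D_0)$ apart, and that the second condition persists.

Within distance $D+D_0$ of each of its slots $s$, alter the chain so that it equals $p_{t-s}$ for $|t-s|\le D$. This gives $q$ new tubes. At any time at most one of them is in an altered stretch, so property 3 yields

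$$\bigl\|Y^{(n+1)}_{n+1}-m_*-2\Delta_n\bigr\|_\infty\le\frac H{10}+C_0\tau+\frac5q\le\frac H4 .$$

By (10) and property 2, we can take $D$ and $T_{n+1}$ so large that the solution moves by less than $2^{-n}$, and that

$$E_n=u^{(n+1)}-u^{(n)}-\sum_{j\le n}2^{-j}\bigl(Y_j^{(n+1)}-Y_j^{(n)}\bigr)$$

has norm at most $2^{-n-3}H$. These choices do not depend on the target. Since

$$\Delta_{n+1}=2\Delta_n-\bigl(Y^{(n+1)}_{n+1}-m_*\bigr)+2^{n+1}E_n,$$

we obtain $\|\Delta_{n+1}\|_\infty\le H/2$. This completes the induction.

The parameters converge to a sequence $c$, the radii of each tube converge, and (9) passes to the limit. Let $\rho^j_t$ be the average of the limiting densities of group $j$, and put

$$\rho_t=\sum_{j\ge1}2^{-j}\rho_t^j .$$

Then $\rho_{t+1}=(g_{c_t})_*\rho_t$. Property 2, dominated convergence and $2^{-n}\Delta_n\to0$ give $c_t=a+\varepsilon m(\rho_{t+1})$. We may assume that $L$ was taken so large that $I_s\subset[-R,R]$, and then (4) keeps all supports in $[-R,R]$. Thus $(\rho_t)$ solves (3). Its mean field lies in $J$, and equals $u_t$ for $t\notin S$.

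Finally, the periods $T_j$ do not depend on the target. By property 1 and the summability of the masses, the densities $\rho_t$, over all times and all targets, have compact closure $\mathcal K$ in $L^1$. Continuity of $\mathcal L$ gives $\mathcal L\mathcal K=\mathcal K$. ∎

### Weak coupling

We prove (b). Take $c_0=\kappa$ and $m_*\in\mathcal M(\kappa)\subset(-\kappa,\kappa)$. Fix a nondegenerate compact interval

$$J\subset[m_*-H/2,m_*+H/2]\cap(-\kappa,\kappa).$$

Since $R\ge\kappa(1-\varepsilon)$, we have $J\subset(-R,R)$ for small $\varepsilon$. The interval $W=a+\varepsilon J$ has length $\varepsilon|J|$ and lies within $6\varepsilon$ of $\kappa$. It remains to verify (7).

Almost every chaotic $\kappa$ of period $\ell$ is a Lebesgue density point of the chaotic parameters of that period. For such $\kappa$ and all small $\varepsilon$, the interior of $W$ therefore contains a chaotic $c'$ of period $\ell$. The endpoint formula in (F2) and continuity give $p'_t\in\operatorname{int}A_t(c')$. Since $c'\in A_1(c')$, we can apply Lemma 1 to $g_{c'}$, with $U=\operatorname{int}W\cap\operatorname{int}A_1(c')$ and $z=p'_0$. This gives (7).

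For $\kappa=2$ we have $\ell=1$, $p=1$ and, for small $\varepsilon$, $W\subset[2-6\varepsilon,2)$. Let $c'$ be the midpoint of $W$ and $U$ the interior of its left half. Let $-\beta$ be the negative fixed point of $g_{c'}$, so that $c'<\beta<2$.

In the coordinate $\xi=y+\beta$, the map is $\xi\mapsto\xi(2\beta-\xi)$. The image of $U$ is an interval $(\xi_1,\xi_2)\subset(0,24\varepsilon)$ of length at least $\varepsilon|J|$. While $\xi_2\le1/4$, each iterate multiplies $\xi_2$ by at least $3$, and multiplies $(\xi_2-\xi_1)/\xi_2$ by at least $1-\xi_2/3$. When $\xi_2$ first exceeds $1/4$, the interval therefore has length at least $|J|/200$.

A fixed iterate of $g_2$ maps every subinterval of $[-2,2]$ of that length onto $[-2,2]$. By continuity, for small $\varepsilon$ some $g_{c'}^n-p'$ changes sign on $U$. As in Lemma 1, its derivative does not vanish at the change of sign. This gives (7). ∎

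### The simulated economy

We prove (c). Put $m_*=(c_0-a)/\varepsilon$. From $|m_*|<c_0$ we get $c_0<a/(1-\varepsilon)\le R$, so $m_*\in(-R,R)$. Take a small interval $J$ centred at $m_*$, and let $c'=c_0$. Lemma 1 gives (7), and Proposition 4 applies.

The parameters in (c) are those of the low-coupling case in the captions of Figures 1 and 3 of [1]. They give $\varepsilon=0.05$, $a=1.46205$ and $R=1.71$. Direct arithmetic gives, to three decimals:

| $c$ | $g_c^{12}(0)$ | $g_c^{16}(0)$ |
|---|---|---|
| 1.488 | −0.183 | 0.290 |
| 1.489 | −0.226 | 0.156 |

The sum of the two iterates therefore vanishes at some $c_0\in(1.488,1.489)$, and there $g_{c_0}^{17}(0)=g_{c_0}^{13}(0)$. In this range the cycles of periods 1, 2 and 4 all repel. The critical orbit thus lands on a repelling cycle, so $g_{c_0}$ is finitely renormalizable with all cycles repelling, and $c_0$ is chaotic.

The parameter $c_0$ lies between the classical band-merging values $1.4303\ldots$ and $1.5436\ldots$. Hence the first renormalization is a period doubling, and a second one would have relative period at least 3. That would confine the critical orbit to intervals containing no cycle of period less than 6, which is impossible. So $\ell=2$, and the two bands are approximately $[-0.73,0.57]$ and $[0.96,1.49]$.

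Their interiors contain the 2-cycle, whose mean is $1/2$. They also contain the 4-cycle, approximately $(0.21,1.44,-0.60,1.13)$. The sum $s$ of this cycle satisfies the classical equation

$$s^3-(4c_0-3)s-4=0.$$

This cubic has a single real root and is negative at $2.18$, so the 4-cycle has mean greater than $0.545$. Consequently

$$(c_0-a)/\varepsilon\in(0.519,0.539)\subset\mathcal M(c_0).$$

This completes the proof of the Theorem. ∎

If $J$ is small enough that $W\subset[1.488,1.489]$, these densities are supported in the invariant interval $[-0.74,1.49]$, where $x>-0.44$. No truncation then occurs for the values $\theta=14$ and $\bar Q=\nu=30$ of [1], and (5) applies.

## 4. Conclusions on Collective Chaos and Economics

For almost every nonlinearity, the weakly coupled large economy admits collective chaos exactly when the company map is chaotic. In that case no finite entropy or dimension bounds the possible motions of the quantum average. By (5), these motions have a range of at least $\nu|J|/2$, however weak the coupling. Since (3) is also the thermodynamic limit of Kaneko's system, the Theorem holds for that system without change.

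The exceptional rounds cannot be removed altogether. Regular parameters are dense [20, 21], so $a+\varepsilon J$ contains one. Following the corresponding constant target at every round would drive any density to an attracting cycle, which is incompatible with compactness in $L^1$.

The result has two limitations. It concerns the limit $N\to\infty$, which by (2) describes a large finite economy over any fixed horizon. It is also an existence theorem. The densities constructed are unbounded and concentrated on countably many narrow intervals, and we do not show that $\mathcal K$ attracts typical initial states. There is therefore no conflict with the amplitude estimate of [4], or with the dimension measured along one trajectory in [1].

In economic terms, the Theorem is an indeterminacy result in the spirit of Boldrin and Montrucchio [22], who realize prescribed dynamics by choosing the economy. Here one economy with fixed parameters produces all the output histories, and only the initial distribution of the companies' fitness changes.

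## References

1. C. P. Gonçalves, *Chaos and nonlinear dynamics in a quantum artificial economy*, arXiv:1202.6647.
2. K. Kaneko, *Globally coupled chaos violates the law of large numbers but not the central-limit theorem*, Phys. Rev. Lett. 65 (1990), 1391.
3. A. Pikovsky, J. Kurths, *Do globally coupled maps really violate the law of large numbers?*, Phys. Rev. Lett. 72 (1994), 1644.
4. S. Ershov, A. Potapov, *On mean field fluctuations in globally coupled logistic-type maps*, Physica D 106 (1997).
5. T. Shibata, T. Chawanya, K. Kaneko, *Noiseless collective motion out of noisy chaos*, Phys. Rev. Lett. 82 (1999), 4424.
6. M. Tanzi, *Mean-field coupled systems and self-consistent transfer operators: a review*, arXiv:2211.11245.
7. G. Keller, *An ergodic theoretic approach to mean field coupled maps*, in Fractal Geometry and Stochastics II, Birkhäuser, 2000.
8. M. Ahmad, M. Tanzi, *Observable Lyapunov exponents for globally coupled maps in the mean-field limit*, arXiv:2609.27484.
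9. J.-B. Bardet, G. Keller, R. Zweimüller, *Stochastically stable globally coupled maps with bistable thermodynamic limit*, arXiv:0812.4040.
10. F. M. Sélley, *A self-consistent dynamical system with multiple absolutely continuous invariant measures*, arXiv:1909.04484.
11. W. Bahsoun, C. Liverani, *Mean field coupled dynamical systems: bifurcations and phase transitions*, arXiv:2402.11076.
12. C. L. Wormell, *Non-hyperbolicity at large scales of a high-dimensional chaotic system*, arXiv:2109.08080.
13. F. Hofbauer, G. Keller, *Quadratic maps without asymptotic measure*, Comm. Math. Phys. 127 (1990).
14. E. Colli, E. Vargas, *Non-trivial wandering domains and homoclinic bifurcations*, Ergodic Theory Dynam. Systems 21 (2001).
15. S. Kiriki, Y. Nakano, T. Soma, *Pluripotency of wandering dynamics*, arXiv:2404.00337.
16. M. Comerford, C. Staniszewski, *On possible limit functions on a Fatou component in non-autonomous iteration*, arXiv:1807.00757.
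17. A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Math. 1464, Springer, 1991.
18. M. Lyubich, *Almost every real quadratic map is either regular or stochastic*, Ann. of Math. 156 (2002).
19. W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.
20. J. Graczyk, G. Świątek, *Generic hyperbolicity in the logistic family*, Ann. of Math. 146 (1997).
21. M. Lyubich, *Dynamics of quadratic polynomials, I–II*, Acta Math. 178 (1997).
22. M. Boldrin, L. Montrucchio, *On the indeterminacy of capital accumulation paths*, J. Econom. Theory 40 (1986).
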